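\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CF{{\mathcal F}}
\newcommand\CG{{\mathcal G}}
\newcommand\CH{{\mathcal H}}
\newcommand\CI{{\mathcal I}}
\newcommand\CK{{\mathcal K}}
\newcommand\CX{{\mathcal X}}
\newcommand\fa{{\mathfrak a}}
\newcommand\ep{{\varepsilon}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\cInd{\operatorname{c-Ind}}
\newcommand\Irr{\operatorname{Irr}}

\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{subsection}

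\begin{document}

\title{$K$-types for reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the restriction of a smooth representation of a reductive
$p$-adic group to any compact open subgroup $K$ as a direct sum of
representations induced from the stabilizers in $K$ of points of the
building. The inducing spaces are cut out of the Moy--Prasad invariants
by explicit idempotents of finite group algebras. This branching law has
no cancellation. It holds in every depth, for every local field, and over
every coefficient ring in which $p$ is invertible. As a consequence, the
multiplicity and the signature of each $K$-type are explicit combinations,
with nonnegative integer coefficients, of those of finitely many
Moy--Prasad types.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:1}

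\subsection{}
Let $\bF$ be a nonarchimedean local field of residue characteristic $p$,
and let $\CG$ be the group of $\bF$-points of a connected reductive group.
The transfer of unitarity from a Hecke algebra to $\CG$, proved in
\cite{BM1,BM2,BC}, is at bottom a statement about branching. The signature
of a hermitian form on the infinitely many types of a compact open
subgroup $K$ has to be deduced from its signature on finitely many. These
papers, and later \cite{Ci1,Ci2}, do this indirectly. Following \cite{Vo},
the signature is expanded in tempered characters, and the negative part
of the expansion is shown to vanish. The $K$-types are never computed.

For real groups, $K$-types can be computed starting from Blattner's
formula \cite{HS}. For $p$-adic groups, explicit branching laws have been
confined to small groups and special families, see
\cite{Ca,Ne,CN,LN}. The general formulas of \cite{SS,MS1,BKV} are
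alternating sums over the building, in which positivity is not visible.

The purpose of this paper is to prove a branching law without cancellation
for all smooth representations. Let $\CB$ be the reduced Bruhat--Tits
building, with an invariant metric $d$. Let $R$ be a commutative ring in
which $p$ is invertible. Fix a real number $r\ge0$. For $x\in\CB$, let
$e_x$ be the operator of averaging over the Moy--Prasad group
$\CG_{x,r+}$, and write $V^x=e_xV$ for a smooth $R$-representation $V$. We
say that $V$ has \emph{depth $\le r$} if $V=\sum_xV^x$. Every finitely
generated smooth representation has this property for some $r$.

Fix a point $o\in\CB$. Every compact subgroup of $\CG$ fixes such a point.
Define
\begin{equation}\label{e:N}
N_x(V)=\{v\in V^x:\ e_yv=0\text{ whenever }d(o,y)<d(o,x)\}.
\end{equation}

\begin{theorem}\label{t:main}
Let $V$ be a smooth $R$-representation of $\CG$ of depth $\le r$. Then
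$V=\bigoplus_{x\in\CB}N_x(V)$. If $K\subset\CG$ is a subgroup fixing $o$,
and $K_x$ is the stabilizer of $x$ in $K$, then
\[
V|_K\cong\bigoplus_{x\in K\backslash\CB}\Ind_{K_x}^K N_x(V),
\]
naturally in $V$. The space $N_x(V)$ is the image in $V^x$ of an explicit
idempotent
\[
\ep_x\in\bZ[1/p]\,[\CG_{x,r}/\CG_{x,r+}],
\]
given in Definition \ref{d:eps}. The $\ep_x$ vanish outside a discrete set
$\CX\subset\CB$, and they fall into finitely many conjugacy classes.
\end{theorem}

In particular $N_x(V)$ is computed from a representation of a finite
group. For $r=0$, it is the part of $V^x$ killed by averaging over the
unipotent radicals of the parabolic subgroups that point towards $o$. For
$r>0$, it is a sum of eigenspaces of the abelian group
$\CG_{x,r}/\CG_{x,r+}$ (section \ref{s:local}). When $V$ is supercuspidal
of depth zero, the theorem reduces to Mackey's formula for a compactly
induced representation.

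\subsection{}
Theorem \ref{t:main} follows from an identity in the Hecke algebra. Choose
an apartment containing $o$ and $x$, and simple roots $a_1,\dots,a_n$ for
which $o-x$ is dominant. Set $\ell(x)=\max_ia_i(o-x)$.

\begin{theorem}\label{t:idem}
The $\ep_x$, $x\in\CX$, are mutually orthogonal idempotents. If $s\ge r$
and $\ell(x)>s-r$, then $\ep_x$ kills every vector fixed by $\CG_{o,s+}$.
On every smooth $R$-representation $V$, the locally finite sum
$\sum_x\ep_x$ is the $\CG$-equivariant projection onto
$V_{\le r}=\sum_yV^y$ along $\bigcap_y\ker e_y$.
\end{theorem}

\subsection{}\label{s:intro3}
The first consequence is a formula of Blattner type. The building is a
union of \emph{cells} $F$, on each of which $\CG_{x,r+}$ is a constant
group $\CG_{F,r+}$ (section \ref{s:cells}). For $r=0$ the cells are the
facets. Let $\CK_F$ be the maximal compact subgroup of the stabilizer of
$F$, and let $Q_F$ be the finite group $\CK_F/\CG_{F,r+}$. Fix a set $\CF$
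of representatives for the finitely many $\CG$-orbits of cells.

Let $R=\bC$. For an irreducible representation $\tau$ of a compact open
subgroup, write $m(\tau,V)$ for its multiplicity in $V$. If $V$ is
admissible and has an invariant hermitian form, write
$(m^+(\tau,V),m^-(\tau,V))$ for the signature on the multiplicity space.

\begin{theorem}\label{t:blattner}
Let $K\subset\CG$ be compact open, and $\tau\in\Irr K$. There are integers
$b(\tau;F,\rho)\ge0$, given by the finite sum (\ref{e:b}), such that
\[
m(\tau,V)=\sum_{F\in\CF}\ \sum_{\rho\in\Irr Q_F}b(\tau;F,\rho)\,m(\rho,V)
\]
for every admissible $V$ of depth $\le r$. If $V$ has an invariant
hermitian form, the same identity holds with $m$ replaced by $m^+$, and by
$m^-$.
\end{theorem}

Suppose $V$ is generated by its vectors fixed under an Iwahori subgroup
$\CI$. Then the right-hand side is read off from the restrictions of the
Hecke module $V^\CI$ to the finite Hecke subalgebras (Corollary
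\ref{c:iwahori}). This makes explicit the dependence of the signature
character of $V$ on the Hecke module.

\subsection{}
The second consequence concerns general coefficient rings. In
characteristic zero, compactly induced representations generate the
Grothendieck group of finitely generated projectives \cite{Da1,BL}, and
\cite{SS} expresses their depth $\le r$ parts virtually by Moy--Prasad
types. We obtain an actual isomorphism.

\begin{theorem}\label{t:normal}
Let $K$ be compact open, and let $\tau$ be an $R[K]$-module trivial on an
open subgroup. There are explicit $R[Q_F]$-modules $B_F(\tau)$ such that
\[
(\cInd_K^\CG\tau)_{\le r}\cong\bigoplus_{F\in\CF}\cInd_{\CK_F}^\CG B_F(\tau).
\]
\end{theorem}

Similarly, if $V$ and $V'$ have depth $\le r$, then embeddings or
isomorphisms between their Moy--Prasad invariants give embeddings or
isomorphisms on every compact subgroup. No compatibility between the
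different cells is needed (Corollary \ref{c:compare}).

\subsection{}
The closest earlier work is \cite{CLT}. There, Caprace, Lou\'e and Thom
exhaust a locally finite building in order of CAT(0) distance, and prove
the transfer of unitarity for the Hecke algebra of a chamber stabilizer. We
use the same ordering. It is familiar from Morse theory on buildings, as
are the hemisphere complexes that appear in the definition of $\ep_x$
\cite{Sc,BW}. The geodesic identity in Lemma \ref{l:geo} and the use of
alternating sums of the $e_x$ come from \cite{SS,MS1,BKV}. Bounds like the
one in Theorem \ref{t:idem} occur in \cite{MS2,BKV}, and the decomposition
by depth over $\bZ[1/p]$ is in \cite{Da2}. What is new is the orthogonal
decomposition of the depth projector, and the resulting branching law for
all smooth representations.

We should also say what is not done here. We do not decompose
$\Ind_{K_x}^KN_x(V)$ into irreducibles. To evaluate $b(\tau;F,\rho)$, one
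must know $\tau$ on the groups $K_x$, and we do not classify the
irreducible representations of $K$. Theorem \ref{t:blattner} implies a
unitarity criterion, but criteria of this kind are known
\cite{BM1,BC,Ci1,Ci2,CLT}. The point here is the formula.

\section{Moy--Prasad groups and germs}\label{sec:2}

We collect the facts about buildings and filtrations that enter the proof.
References are \cite{Ti}, \cite{MP1,MP2}, and \cite[section 13.2]{KP}.

\subsection{}\label{s:building}
The building $\CB$ is locally finite. Any two facets lie in a common
apartment. The intersection of two apartments is convex, and some element
of $\CG$ carries the first to the second while fixing the intersection
pointwise. Such an element matches their roots and affine roots. If $y_t$,
$0\le t\le1$, is the geodesic from $x$ to $y$, the CAT(0) inequality holds:
\begin{equation}\label{e:cat}
d(o,y_t)^2\le(1-t)\,d(o,x)^2+t\,d(o,y)^2-t(1-t)\,d(x,y)^2.
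\end{equation}

Let $\CA$ be the apartment of a maximal split torus with centralizer $Z$.
Let $\fa$ be its Euclidean space of translations, $\Phi\subset\fa^*$ the
root system, and $U_\psi$ the affine root groups. The group $U_\psi$ fixes
the half-space $\psi\ge0$. We use the following properties.
\begin{enumerate}
\item[(MP1)] $\CG_{x,r+}$ is an open pro-$p$ subgroup, and
$g\CG_{x,r+}g^{-1}=\CG_{gx,r+}$. The $\CG_{x,s+}$, $s\ge0$, form a
neighborhood basis of $1$.
\item[(MP2)] For $x\in\CA$ and any positive system $\Phi^+$,
\[
\CG_{x,r+}=U_x^-\,Z_{r+}\,U_x^+ .
\]
Here $Z_{r+}\subset Z$ does not depend on $x$, and $U_x^\pm$ is generated
by the $U_\psi$ with $\psi(x)>r$ and gradient in $\pm\Phi^+$.
\item[(MP3)] $\CG_{x,r}$ is compact, fixes $x$, and contains $\CG_{x,r+}$
and all $U_\psi$ with $\psi(x)\ge r$. The quotient $\CG_{x,r}/\CG_{x,r+}$
is abelian if $r>0$, and is a finite reductive group if $r=0$.
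\end{enumerate}

\subsection{}\label{s:cells}
The hyperplanes $\psi=0$ and $\psi=r$ divide each apartment into
relatively open convex polytopes, which we call \emph{cells}. By section
\ref{s:building}, they form a $\CG$-invariant partition of $\CB$. There
are finitely many orbits of cells, and a bounded set meets finitely many
cells. By (MP2), $\CG_{y,r+}$ depends only on the cell $F$ of $y$, and
\begin{equation}\label{e:face}
\CG_{x,r+}\subset\CG_{y,r+}\qquad\text{for }x\in\overline F.
\end{equation}
In particular (\ref{e:face}) holds for every $x$ and all $y$ close to $x$.

Let $\CH$ be the convolution algebra of $\bZ[1/p]$-valued, compactly
supported, locally constant measures on $\CG$. It acts on every smooth
$R$-representation. An open pro-$p$ subgroup $U$ defines an idempotent
$e_U\in\CH$, and $e_x=e_{\CG_{x,r+}}$. The anti-involution induced by
$g\mapsto g^{-1}$ fixes every $e_U$. We call it \emph{transposition}.

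\begin{lemma}\label{l:geo}
\begin{enumerate}
\item If $U,U_1,U_2$ are open pro-$p$ subgroups and $U\subset U_1U_2$, then
$e_{U_1}e_Ue_{U_2}=e_{U_1}e_{U_2}$.
\item If $z\in[x,y]$, then $e_ye_ze_x=e_ye_x$.
\item If $z\in[x,y]$ is close enough to $x$, then $e_ye_x=e_ye_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $e_{U_1}ge_{U_2}=e_{U_1}e_{U_2}$ for $g\in U_1U_2$, and
average over $g\in U$.

For (2), take an apartment containing $x$ and $y$, and a positive system
for which $x-y$ is dominant. Then $U_z^+\subset U_x^+$ and
$U_z^-\subset U_y^-$. Hence $\CG_{z,r+}\subset\CG_{y,r+}\CG_{x,r+}$ by
(MP2), and (1) applies.

Claim (3) follows from (2), since $e_ze_x=e_z$ by (\ref{e:face}).
\end{proof}

\subsection{}\label{s:germs}
The root hyperplanes divide $\fa$ into relatively open simplicial cones
$C$, one of which is $\{0\}$. A \emph{germ at $x$} is the germ at $x$ of a
set $x+C$, in some apartment through $x$. We use all of $\Phi$ here,
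whether or not $x$ is special.

Every germ lies in a single facet. Therefore two germs at $x$, or a germ
and a point, lie in a common apartment. By section \ref{s:building}, a germ
is of the form $x+C$ in every apartment that contains it. The germs at $x$
partition a neighborhood of $x$, and their number is bounded independently
of $x$. A germ of dimension $k$ has $k$ edges, and its faces correspond to
the subsets of its edges. The empty subset corresponds to $\{x\}$.

Let $\sigma$ be the germ of $x+C$, and let $z\in x+C$ be close to $x$. By
(MP2), $\CG_{z,r+}$ is generated by $\CG_{x,r+}$ and the $U_\psi$ such that
$\psi(x)=r$ and the gradient of $\psi$ is positive on $C$. It therefore
depends only on $\sigma$, and we write $\CG_{\sigma,r+}$ and $e_\sigma$. We
have
\begin{equation}\label{e:sandwich}
\CG_{x,r+}\subset\CG_{\sigma,r+}\subset\CG_{x,r},\qquad
e_\sigma e_x=e_xe_\sigma=e_\sigma .
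\end{equation}

For a vector $v$ at $x$, in an apartment through $x$, define the
\emph{slope}
\[
h(v)=-\frac12\,\frac{d}{dt}\Big|_{t=0^+}d(o,x+tv)^2 .
\]
It depends only on an initial piece of the path $x+tv$. It is positively
homogeneous.

\begin{lemma}\label{l:slope}
\begin{enumerate}
\item In every apartment through $x$, $h(u+v)\ge h(u)+h(v)$.
\item $h$ is additive on the closure of the cone of each germ.
\item If $y\ne x$ and $d(o,y)\le d(o,x)$, then $h(y-x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{e:cat}), $d(o,\cdot)^2$ is convex on each apartment, so its
directional derivative is subadditive. This is (1). For (2), take an
apartment containing the germ and $o$. In it,
$h(v)=\langle v,o-x\rangle$. For (3), (\ref{e:cat}) gives
$h(y-x)\ge d(x,y)^2/2$.
\end{proof}

\section{Orthogonal idempotents}\label{sec:3}

\subsection{}
We now define the idempotents.

\begin{definition}\label{d:eps}
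A germ at $x$ is \emph{inward} if $h>0$ on each of its edges. In
particular $\{x\}$ is inward. Set
\[
\ep_x=\sum_{\sigma\text{ inward at }x}(-1)^{\dim\sigma}e_\sigma\ \in\CH .
\]
\end{definition}

An edge is inward precisely when it makes an acute angle with the segment
$[x,o]$. At $x=o$ there are no inward edges, so $\ep_o=e_o$.

By (\ref{e:sandwich}), $\ep_x=e_x\ep_x=\ep_xe_x$, and $\ep_x$ lies in the
group algebra of $\CG_{x,r}/\CG_{x,r+}$ over $\bZ[1/p]$. It is fixed by
transposition, and $g\ep_xg^{-1}=\ep_{gx}$ whenever $go=o$. By Lemma
\ref{l:slope}(2), $h>0$ on every inward germ $\sigma\ne\{x\}$. Hence
\begin{equation}\label{e:closer}
e_\sigma=e_z\quad\text{for some }z\text{ with }d(o,z)<d(o,x).
\end{equation}

The next lemma is the main step.

\begin{lemma}\label{l:key}
Let $v$ be a vector at $x$ with $h(v)>0$, and let $\gamma$ be the germ that
contains $x+tv$ for small $t>0$. Then $e_\gamma\ep_x=0$.
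\end{lemma}

\begin{proof}
Let $\sigma$ be any germ at $x$. Choose an apartment containing $\sigma$
and $\gamma$, and a vector $u$ in the cone of $\sigma$. Let $\sigma*v$ be
the germ whose cone contains $u+tv$ for small $t>0$. A root has on
$\sigma*v$ the sign it has on $\sigma$ if this is nonzero, and the sign it
has on $v$ otherwise. So $\sigma*v$ does not depend on $u$, and $\sigma$ is
a face of $\sigma*v$. It does not depend on the apartment either, because
intersections of apartments are convex.

For small $\delta>0$, the segment from $x+\delta u$ to $x+\delta v$ starts
out in $\sigma*v$. Lemma \ref{l:geo}(3) gives
$e_\gamma e_\sigma=e_\gamma e_{\sigma*v}$. Therefore
\[
e_\gamma\ep_x=\sum_\eta n_\eta\,e_\gamma e_\eta,\qquad
n_\eta=\sum_{\sigma\text{ inward},\ \sigma*v=\eta}(-1)^{\dim\sigma},
\]
where $\eta$ runs over the germs at $x$. We show that every $n_\eta$ is
zero.

We may assume that $\eta=\sigma*v$ for some $\sigma$. Work in an apartment
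containing $\eta$ and $\gamma$. It contains all faces of $\eta$. Let
$u_1,\dots,u_k$ generate the edges of $\eta$. Then $v$ lies in their span,
say $v=\sum c_iu_i$. Put
\[
J_0=\{i:\ c_i\le0\},\qquad J_1=\{i:\ h(u_i)>0\}.
\]
The face $\sigma_J$ spanned by $\{u_i:i\in J\}$ is inward if and only if
$J\subset J_1$. It satisfies $\sigma_J*v=\eta$ if and only if
$J\supset J_0$. Thus
\[
n_\eta=\sum_{J_0\subset J\subset J_1}(-1)^{|J|},
\]
which is zero unless $J_0=J_1$.

Suppose that $J_0=J_1$, and consider the identity
\[
v+\sum_{i\in J_0}|c_i|\,u_i=\sum_{i\notin J_0}c_iu_i .
\]
By Lemma \ref{l:slope}(1), the slope of the left side is at least
$h(v)>0$. By Lemma \ref{l:slope}(2), the slope of the right side is
$\sum_{i\notin J_1}c_ih(u_i)\le0$. This is a contradiction.
\end{proof}

\subsection{}
Let $\CX$ be the set of points $x$ that are nearest to $o$ in the closure
of their own cell. A closed cell has a unique point nearest to $o$, and
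this point belongs to $\CX$. Each cell contains at most one point of
$\CX$, so a bounded set contains finitely many.

\begin{proposition}\label{p:orth}
\begin{enumerate}
\item If $y\ne x$ and $d(o,y)\le d(o,x)$, then $e_y\ep_x=\ep_xe_y=0$.
\item $\ep_x^2=\ep_x$, and $\ep_x\ep_y=0$ for $x\ne y$.
\item $\ep_x=0$ for $x\notin\CX$.
\item For every $y\in\CB$, $e_y=\sum_x\ep_xe_y=\sum_xe_y\ep_x$. These sums
are finite.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\gamma$ be the germ in which the segment from $x$ to $y$ starts.
By Lemma \ref{l:slope}(3) and Lemma \ref{l:key}, $e_\gamma\ep_x=0$. By
Lemma \ref{l:geo}(3),
\[
e_y\ep_x=e_ye_x\ep_x=e_ye_\gamma\ep_x=0 .
\]
The other identity follows by transposition.

(2) By (1) and (\ref{e:closer}), $e_\sigma\ep_x=0$ for every inward
$\sigma\ne\{x\}$. Hence $\ep_x^2=e_x\ep_x=\ep_x$. Let $y\ne x$, and assume
by symmetry that $d(o,y)\le d(o,x)$. Then $\ep_x\ep_y=\ep_xe_y\ep_y=0$ and
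$\ep_y\ep_x=\ep_ye_y\ep_x=0$.

(3) If $x\notin\CX$, the closure of its cell contains a point $y$ nearer to
$o$. By (\ref{e:face}), $e_x=e_xe_y$. So $\ep_x=e_xe_y\ep_x=0$.

(4) Let $\mathcal J$ be the right ideal $\sum_x\ep_x\CH$. For $y\in\CB$,
let $\bar y\in\CX$ be the point nearest to $o$ in the closure of the cell
of $y$. Then $d(o,\bar y)\le d(o,y)$ and $e_y=e_{\bar y}e_y$.

We prove that $e_x\in\mathcal J$ for $x\in\CX$, by induction on $d(o,x)$.
By (\ref{e:closer}), $e_x-\ep_x$ is an integer combination of elements
$e_z$ with $d(o,z)<d(o,x)$. Each $e_z=e_{\bar z}e_z$ lies in $\mathcal J$
by the induction hypothesis. So does $e_x$.

Hence $e_y\in\mathcal J$ for every $y$, that is, $e_y$ is a finite sum
$\sum\ep_xa_x$. By (2), $\ep_xa_x=\ep_xe_y$. This gives the first identity,
and transposition gives the second.
\end{proof}

\subsection{}
We turn to the bound in Theorem \ref{t:idem}. The number $\ell(x)$ does not
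depend on the choices made. It is invariant under the stabilizer of $o$,
and the sets $\{\ell\le c\}$ are bounded.

\begin{proposition}\label{p:bound}
Let $s\ge r$, and let $e$ be the idempotent of $\CG_{o,s+}$. If
$\ell(x)>s-r$, then $e\,\ep_x=\ep_xe=0$.
\end{proposition}

\begin{proof}
In an apartment containing $o$ and $x$, write $o-x=\sum t_j\omega_j$. Here
the $\omega_j$ are the fundamental coweights dual to the $a_j$, all
$t_j\ge0$, and $t_i>s-r$ for some $i$. Since
$\langle\omega_i,\omega_j\rangle\ge0$ for all $j$, we have
$h(\omega_i)>0$. Let $\sigma$ be the edge at $x$ in the direction
$\omega_i$.

The group $\CG_{\sigma,r+}$ is generated by its normal subgroup
$\CG_{x,r+}$ and the $U_\psi$ such that $\psi(x)=r$ and the gradient $a$ of
$\psi$ satisfies $a(\omega_i)>0$. Such a root $a$ is positive and involves
$a_i$. Therefore
\[
\psi(o)=r+a(o-x)\ge r+t_i>s ,
\]
and $U_\psi\subset\CG_{o,s+}$. It follows that
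$\CG_{\sigma,r+}\subset\CG_{o,s+}\CG_{x,r+}$. By Lemma \ref{l:geo}(1) and
(\ref{e:sandwich}), $e\,e_x=e\,e_\sigma$. Lemma \ref{l:key} now gives
$e\,\ep_x=e\,e_\sigma\ep_x=0$. The other identity follows by
transposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:idem}]
The first two claims are Propositions \ref{p:orth}(2) and \ref{p:bound}.
By the second, each vector of $V$ is killed by all but finitely many
$\ep_x$. So $E=\sum_x\ep_x$ is a well-defined idempotent operator on $V$.

Since $\ep_x=e_x\ep_x=\ep_xe_x$, the image of $E$ is contained in
$\sum_yV^y$, and its kernel contains $\bigcap_y\ker e_y$. By Proposition
\ref{p:orth}(4), $Ee_y=e_yE=e_y$ for all $y$, which gives the reverse
inclusions. The image and the kernel are both $\CG$-stable, so $E$ commutes
with $\CG$.
\end{proof}

\section{The branching law}\label{sec:4}

\subsection{}
We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
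By Proposition \ref{p:orth}(1), $\ep_xV\subset N_x(V)$. Conversely, let
$v\in N_x(V)$. By (\ref{e:closer}), $e_\sigma v=0$ for every inward
$\sigma\neq\{x\}$, so $\ep_xv=e_xv=v$. Thus $N_x(V)=\ep_xV$.

Theorem \ref{t:idem} now gives $V=\bigoplus_xN_x(V)$. An element $k\in K$
carries $N_x(V)$ onto $N_{kx}(V)$, and the orbits of $K$ are finite because
$\CB$ is locally finite. Hence the sum over one orbit is
$\Ind_{K_x}^KN_x(V)$.

Finally, up to conjugacy $x$ lies in one of finitely many cells $F$. Then
$\ep_x$ is a signed sum of a bounded number of idempotents of subgroups of
$Q_F$. This leaves finitely many possibilities.
\end{proof}

\subsection{}\label{s:local}
The summands have the following local description.

\begin{proposition}\label{p:local}
\begin{enumerate}
\item $N_x(V)$ consists of the $v\in V^x$ with $e_\sigma v=0$ for every
inward edge $\sigma$ at $x$.
\item Let $r>0$ and $R=\bC$. Then $N_x(V)$ is the sum of the
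$\chi$-eigenspaces of $V^x$, over the characters $\chi$ of
$\CG_{x,r}/\CG_{x,r+}$ that are nontrivial on $\CG_{\sigma,r+}$ for every
inward edge $\sigma$.
\item Let $R=\bC$, and let $V$ be admissible. Then
\[
\dim N_x(V)=\sum_{\sigma\text{ inward}}(-1)^{\dim\sigma}\dim e_\sigma V .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
An inward germ $\sigma\ne\{x\}$ has an inward edge $\sigma_1$, and
$e_\sigma=e_\sigma e_{\sigma_1}$. So a vector as in (1) is fixed by
$\ep_x$. The converse is (\ref{e:closer}). Claim (2) follows from (1) and
(MP3). For (3), take the trace of $\ep_x$.
\end{proof}

When $r=0$, the groups $\CG_{\sigma,0+}/\CG_{x,0+}$ in (1) are unipotent
radicals of parabolic subgroups of the reductive quotient at $x$. Thus
$N_x(V)$ satisfies those conditions of cuspidality which belong to an open
hemisphere of directions.

\subsection{}\label{s:normal}
Let $K$ be compact open. Choose $o$ fixed by $K$. Let $\tau$ be an
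$R[K]$-module trivial on $\CG_{o,s+}\subset K$, where $s\ge r$. Let
$\CX(\tau)$ be a set of representatives for the $K$-orbits on the finite
set $\{x\in\CX:\ell(x)\le s-r\}$.

Write $F_x$ for the cell of $x$. The compact groups $K_x$ and $\CG_{x,r}$
stabilize $F_x$, so they lie in $\CK_{F_x}$. Hence $\ep_x$ is an idempotent
of $R[Q_{F_x}]$ that commutes with the image of $K_x$. Define
\[
B_x(\tau)=R[Q_{F_x}]\,\ep_x\otimes_{R[K_x]}\tau .
\]

\begin{proposition}\label{p:hom}
For $V$ of depth $\le r$, there are natural isomorphisms
\[
\Hom_K(\tau,V)\cong\bigoplus_{x\in\CX(\tau)}\Hom_{K_x}(\tau,N_x(V))
\cong\bigoplus_{x\in\CX(\tau)}\Hom_{\CK_{F_x}}(B_x(\tau),V).
\]
The first one is $\phi\mapsto(\ep_x\circ\phi)_x$.
\end{proposition}

\begin{proof}
By Proposition \ref{p:bound}, the image of $\phi$ lies in the sum of the
$N_x(V)$ with $\ell(x)\le s-r$. The first isomorphism is then Theorem
\ref{t:main} and Frobenius reciprocity. For the second, use
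\[
\Hom_{\CK_{F_x}}(R[Q_{F_x}]\ep_x,V)=\ep_xV
\]
and the adjunction between tensor product and $\Hom$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:normal}]
By Proposition \ref{p:hom} and Theorem \ref{t:idem}, the representations
\[
(\cInd_K^\CG\tau)_{\le r}\qquad\text{and}\qquad
\bigoplus_{x\in\CX(\tau)}\cInd_{\CK_{F_x}}^\CG B_x(\tau)
\]
represent the same functor on representations of depth $\le r$. Both have
depth $\le r$, so they are isomorphic. For each $x$, choose $g_x\in\CG$
with $g_x^{-1}F_x\in\CF$. Let $B_F(\tau)$ be the sum of the conjugates
$g_x^{-1}B_x(\tau)$ over the $x$ with $F_x=g_xF$.
\end{proof}

\subsection{}
Write $V^F$ for the $R[Q_F]$-module of $\CG_{F,r+}$-invariants in $V$.

\begin{corollary}\label{c:compare}
Let $V$ and $V'$ be smooth $R$-representations of depth $\le r$.
\begin{enumerate}
\item Suppose that for each $F\in\CF$ there is an injective (respectively
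surjective, bijective) $Q_F$-map $V^F\to V'^F$. Then for every compact
subgroup $K$ there is an injective (respectively surjective, bijective)
$K$-map $V\to V'$.
\item $V$ is projective as a smooth representation of every compact open
subgroup if and only if $V^F$ is a projective $R[Q_F]$-module for every
$F\in\CF$.
\end{enumerate}
\end{corollary}

\begin{proof}
By conjugation, each hypothesis holds for all cells.

(1) A $Q_{F_x}$-map commutes with $\ep_x$. It therefore restricts to a
$K_x$-map $N_x(V)\to N_x(V')$ of the same kind. Induce these maps, and sum
over $K\backslash\CX$.

(2) Since $\CG_{F,r+}$ is pro-$p$, $V^F$ is a direct summand of
$V|_{\CK_F}$. It is projective over $R[Q_F]$ if and only if it is
projective as a smooth representation of $\CK_F$. This proves that the
condition is necessary. It is sufficient because projectivity is preserved
by restriction to the open subgroup $K_x$, by passing to the summand
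$N_x(V)$, by induction to $K$, and by direct sums.
\end{proof}

\section{Signature characters}\label{sec:5}

In this section $R=\bC$, and $V$ is a smooth representation of depth
$\le r$ with an invariant hermitian form $\langle~,~\rangle$. The form may
be degenerate, or zero.

\subsection{}
Let $\tau$ be a finite dimensional unitary representation of a compact
subgroup, with orthonormal basis $\{t_i\}$. We give spaces of equivariant
maps out of $\tau$ the form
$\langle\phi,\phi'\rangle=\sum_i\langle\phi t_i,\phi't_i\rangle$.

\begin{proposition}\label{p:isom}
Let $\tau\in\Irr K$, and retain the notation of section \ref{s:normal}.
There is an orthogonal decomposition
\[
\Hom_K(\tau,V)\cong\bigoplus_{x\in\CX(\tau)}\ \bigoplus_{\rho\in\Irr Q_{F_x}}
\Hom_{K_x}(\tau,\ep_x\rho)\otimes\Hom_{\CK_{F_x}}(\rho,V).
\]
On each summand, the form is a positive multiple of the tensor product of
the forms on the two factors. The first factor is positive definite.
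\end{proposition}

\begin{proof}
The $e_\sigma$ are self-adjoint, and so is $\ep_x$. Since $\ep_x\ep_y=0$
for $x\ne y$, the decomposition in Theorem \ref{t:main} is orthogonal. For
$\phi,\phi'\in\Hom_K(\tau,V)$, the quantity
$\langle\ep_x\phi,\ep_x\phi'\rangle$ is constant on $K$-orbits. Hence
\[
\langle\phi,\phi'\rangle=\sum_{x\in\CX(\tau)}[K:K_x]\,
\langle\ep_x\phi,\ep_x\phi'\rangle .
\]
So the first isomorphism of Proposition \ref{p:hom} respects the forms, up
to a positive factor on each summand.

Next, the isotypic decomposition
$V^x=\bigoplus_\rho\rho\otimes\Hom_{\CK_{F_x}}(\rho,V)$ is orthogonal. On
each summand, the form is $1/\dim\rho$ times the tensor product of the
form on the multiplicity space and a positive definite form on $\rho$.
Both $\ep_x$ and $K_x$ act through the factor $\rho$. Apply $\ep_x$, and
then $\Hom_{K_x}(\tau,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blattner}]
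For $F\in\CF$ and $\rho\in\Irr Q_F$, set
\begin{equation}\label{e:b}
b(\tau;F,\rho)=\sum_{x\in\CX(\tau),\ F_x=g_xF}
\dim\Hom_{K_x}\bigl(\tau,\ \ep_x(g_x\rho)\bigr),
\end{equation}
where $g_x\rho$ is the conjugate representation of $Q_{F_x}$. The types
$\rho$ and $g_x\rho$ have the same multiplicity and the same signature in
$V$. Now take dimensions and signatures in Proposition \ref{p:isom}.
\end{proof}

\begin{remark}
Theorem \ref{t:blattner} is linear in $V$. Hence a virtual admissible
representation of depth $\le r$ restricts to a true representation of every
compact open subgroup as soon as the finitely many integers $m(\rho,V)$ are
nonnegative. Likewise, the form on $V$ is positive definite if and only if
it is so on $V^F$ for all $F\in\CF$.
\end{remark}

\subsection{}
Let $r=0$, and let $\CI$ be the Iwahori subgroup of a chamber. Choose the
facets $F\in\CF$ in the closure of this chamber, so that
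$\CG_{F,0+}\subset\CI\subset\CK_F$. Let $\CH_F=\CH(\CK_F,\CI)$ be the
corresponding finite dimensional subalgebra of the Iwahori--Hecke algebra.
The map $\rho\mapsto\rho^\CI$ is a bijection from the irreducible
representations of $Q_F$ with nonzero $\CI$-invariants onto $\Irr\CH_F$.
For $\mu=\rho^\CI$, write $b(\tau;F,\mu)=b(\tau;F,\rho)$.

\begin{corollary}\label{c:iwahori}
Let $V$ be admissible and generated by $M=V^\CI$. For every compact open
$K$ and every $\tau\in\Irr K$,
\[
m^\pm(\tau,V)=\sum_{F\in\CF}\ \sum_{\mu\in\Irr\CH_F}b(\tau;F,\mu)\,m^\pm(\mu,M),
\]
where $(m^+(\mu,M),m^-(\mu,M))$ is the signature of
$\Hom_{\CH_F}(\mu,M)$. The same identity holds for the multiplicities.
\end{corollary}

\begin{proof}
If $\rho^\CI\ne0$, then $\Hom_{\CK_F}(\rho,V)=\Hom_{\CH_F}(\rho^\CI,M)$, and
the two forms differ by a positive scalar. By Theorem \ref{t:blattner}, it
remains to show that $\rho^\CI\ne0$ whenever $\rho$ occurs in $V$.

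Every nonzero subrepresentation of $V$ has a nonzero $\CI$-fixed vector
\cite{Bo,MP2}. Apply this to the subrepresentation generated by $\rho$. It
is a quotient of $\cInd_{\CK_F}^\CG\rho$, which therefore has a nonzero
$\CI$-fixed vector. By Mackey's formula, $\rho$ has a nonzero vector fixed
by $(\CK_F\cap\CI')\,\CG_{F,0+}$, for some conjugate $\CI'$ of $\CI$. This
group contains the Iwahori subgroup of the projection onto $F$ of the
chamber of $\CI'$. That Iwahori subgroup is $\CK_F$-conjugate to $\CI$, so
$\rho^\CI\ne0$.
\end{proof}

\section{Examples}\label{sec:6}

We illustrate Theorem \ref{t:main} with $R=\bC$, $r=0$ and
$K=PGL(n,\mathfrak o)$, for $n=2,3$. Here $\mathfrak o$ is the ring of
integers of $\bF$, $\varpi$ is a uniformizer, $q$ is the order of the
residue field, and $o$ is the vertex fixed by $K$. We take $V$ admissible.

\subsection{The group $PGL(2)$}
The set $\CX$ consists of the vertices of the tree. For $k\ge1$, the
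vertices at distance $k$ from $o$ form one $K$-orbit, of size
$(q+1)q^{k-1}$. At such a vertex $x$ there is one inward edge. So $N_x(V)$
is the sum of the eigenspaces of $V^x$ for the nontrivial characters of one
unipotent radical in $PGL(2,\bF_q)$.

For an unramified principal series, $\dim N_x(V)=q-1$. The summands have
dimensions $q+1$ and $(q^2-1)q^{k-1}$, $k\ge1$, in agreement with
\cite{Ca}.

\subsection{The group $PGL(3)$}
The $K$-orbits on $\CB$ correspond to the points
$x=o+a\omega_1+b\omega_2$ with $a,b\ge0$. Those in $\CX$ are the vertices,
for which $a,b\in\bZ$, and the midpoints of edges with
$a=b\in\frac12+\bZ$.

Let $V$ be generated by its Iwahori-fixed vectors. Then $V^o$ is a sum of
the three unipotent representations of $PGL(3,\bF_q)$, with multiplicities
$m_1,m_2,m_3$. These representations have dimensions $1$, $q^2+q$, $q^3$.
Their invariants under the unipotent radical of a maximal parabolic
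subgroup have dimensions $1$, $q+1$, $q$. For a Borel subgroup the
dimensions are $1$, $2$, $1$. All vertices are conjugate under $\CG$, so the
same data describe $V^x$ at every vertex.

The link of a vertex is the incidence graph of a projective plane, with
edges of length $\pi/3$. If $a=b>0$, the direction of $o$ is the midpoint
of an edge of this graph. The inward germs other than $\{x\}$ are then that
edge and its two ends. If $a\ne b$, they form the closed star of one vertex
of the graph, which has $q+2$ vertices and $q+1$ edges. At a midpoint
$x\in\CX$, the reductive quotient has semisimple rank one, and one Borel
subgroup points towards $o$. Proposition \ref{p:local} gives:
\[
\begin{array}{c|c}
(a,b)&\dim N_x(V)\\ \hline
(0,0)&m_1+m_2(q^2+q)+m_3q^3\\
a=b\in\frac12+\bZ&(m_2+m_3)(q-1)\\
a=b\in\bZ_{>0}&m_2(q^2-q)+m_3(q^3-2q+1)\\
a\ne b,\ \ a,b\in\bZ&m_3(q-1)^2(q+1)
\end{array}
\]

Thus the summands fill the whole Weyl cone when $V^o$ contains the
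Steinberg representation. Otherwise they lie on the ray $a=b$. For the
space of smooth functions on $\mathbb P^2(\bF)$, we have
$(m_1,m_2,m_3)=(1,1,0)$. The orbit of $a=b=k/2$, $k\ge1$, then contributes a
representation of dimension
\[
(q^2+q+1)(q^2-1)q^{2k-2}
=\#\mathbb P^2(\mathfrak o/\varpi^{k+1})-\#\mathbb P^2(\mathfrak o/\varpi^{k}),
\]
as the filtration of this space by level predicts.

\end{document}
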